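\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Attainable weighted Sobolev spaces on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the closure $H$ of Lipschitz functions is smaller than the weighted Sobolev space $W$, different regularizations of the weight $\rho$ select different spaces $V$ between $H$ and $W$. Zhikov posed the problem of which spaces are attainable in this way. We determine them for every $p\in(1,\infty)$, assuming only that $\rho$ and $\rho^{-1/(p-1)}$ are integrable. On a compact doubling space of dimension larger than two with a $1$-Poincar\'e inequality, $V$ is attainable if and only if it is a lattice. More generally, on these spaces we identify all $\Gamma$-limits of the weighted energies. On the two-dimensional torus the answer is different: $V$ is attainable if and only if both $V$ and its conjugate space are lattices.
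\end{abstract}

\maketitle

\section{Introduction}

The Sobolev space $W^{1,p}(X,\ud,\mm)$ of a metric measure space, defined in any of the equivalent ways of \cite{Che,Sha,AGS}, depends on $\mm$ in a delicate manner. Ambrosio, Pinamonti and Speight \cite{APS} studied this dependence by replacing $\mm$ with $\rho\mm$, where $(X,\ud,\mm)$ is doubling and supports a $1$-Poincar\'e inequality. We take $X$ compact, fix conjugate exponents $p,q\in(1,\infty)$, and impose their basic requirement
\begin{equation}\label{eq:weight}
\rho\in L^1(\mm),\qquad \sigma:=\rho^{-1/(p-1)}\in L^1(\mm).
\end{equation}
Denoting by $D$ Cheeger's differential, one has two natural spaces,
\begin{equation}\label{eq:HW}
W:=\Big\{u\in W^{1,1}(X,\ud,\mm):\ \int_X|Du|^p\rho\,\ud\mm<\infty\Big\},\qquad H:=\overline{\Lip(X)}^{\,W}.
\end{equation}
It is proved in \cite{APS} that $H$ corresponds to the Sobolev space of $(X,\ud,\rho\mm)$. It is also proved there that $H=W$ if $\rho$ is a Muckenhoupt weight or satisfies the moment condition of Zhikov \cite{Zh13}. In general $H\neq W$, even in the plane \cite{CPSC,Zh98}.

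This paper is about weights which satisfy nothing more than \eqref{eq:weight}. Each closed subspace $V$ with $H\subset V\subset W$ carries an energy $E_V$, equal to $\int|Du|^p\rho\,\ud\mm$ on $V$ and to $+\infty$ elsewhere. Each therefore gives its own notion of solution of $-\dv(\rho|Du|^{p-2}Du)=f$. To select among them, one approximates $\rho$ by weights $\rho_k$, each bounded away from $0$ and $\infty$, in the sense that
\begin{equation}\label{eq:conv}
\rho_k\to\rho\quad\text{and}\quad\rho_k^{-1/(p-1)}\to\rho^{-1/(p-1)}\qquad\text{in }L^1(\mm).
\end{equation}
We call $V$ \emph{attainable} if $E_V$ is the $\Gamma$-limit of the energies of such a sequence.

The problem of attainable spaces was posed by Zhikov \cite{Zh98} in the Euclidean setting, in terms of convergence of solutions. He showed that an attainable space always exists and can differ from both $H$ and $W$. Attainability for the two extreme spaces is studied in \cite{Pas,ZP}, and \cite{CM} describes the corresponding diffusions in a model case. To our knowledge no characterization was available. As in \cite{APS}, we impose no boundary conditions.

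Our first main result, Theorem~\ref{thm:main1}, concerns spaces of dimension larger than two, in the sense that
\begin{equation}\label{eq:dim}
\lim_{r\downarrow0}\ r^{-2}\sup_{x\in X}\mm(B(x,r))=0.
\end{equation}
Examples are compact manifolds and closures of bounded Lipschitz domains of dimension at least three, compact quotients of Heisenberg groups, and Laakso spaces of dimension larger than two. We prove that
\begin{equation}\label{eq:res1}
V\text{ is attainable}\quad\Longleftrightarrow\quad u^+\in V\text{ for all }u\in V,
\end{equation}
that is, attainable spaces are exactly the lattices. In fact we identify every possible limit energy, whether or not it has the form $E_V$. The limits are the lower semicontinuous functionals $E$ with $E_W\le E\le E_H$ which satisfy
\begin{equation}\label{eq:contr}
\sum_{j=1}^M E\big(T_j(u_1,\dots,u_N)\big)\le\Lip(T)^p\sum_{i=1}^N E(u_i)
\end{equation}
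for all Lipschitz maps $T:\ell^p_N\to\ell^p_M$. For $p=2$ these are all the Dirichlet forms between $E_W$ and $E_H$.

Our second main result, Theorem~\ref{thm:main2}, treats the flat torus $\bbT^2$, where \eqref{eq:res1} is false. Here $V$ has a conjugate space $V^*$, made of the functions $\psi$ with $D\psi\in L^q(\sigma\mm)$ such that $\int\ud u\wedge\ud\psi=0$ for all $u\in V$. We prove that
\begin{equation}\label{eq:res2}
V\text{ is attainable}\quad\Longleftrightarrow\quad V\text{ and }V^*\text{ are lattices}.
\end{equation}
For a weight with $k$ highly conducting cones meeting at a point, the attainable spaces correspond to all partitions of $\{1,\dots,k\}$ in dimension at least three, and to the non-crossing partitions in dimension two.

The closest earlier result is the theorem of Camar-Eddine and Seppecher \cite{CS}, following work of Mosco \cite{Mos}. It identifies the closure of the quadratic diffusion energies on a domain of $\R^n$, $n\ge3$, in terms of Dirichlet forms. There the conductivities are free, and they are designed from a Beurling--Deny representation of the limit. Under \eqref{eq:conv} we can make large changes to a prescribed measurable weight only on sets of vanishing measure. From this literature (see also \cite{BB}) we take the idea of inserting thin conducting fibres. The special behaviour of dimension two is also known there \cite{BC}, and in the theory of planar networks \cite{CIM}. Condition \eqref{eq:contr} is a case of the generalized $p$-contraction property of Kajino and Shimizu \cite{KS}.

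The paper is organized as follows. Section~\ref{sec:2} collects what we need about the unweighted space. In Section~\ref{sec:3} we prove that \eqref{eq:contr} is necessary, and we reduce attainability to a simultaneous approximation of solutions and of their fluxes.

Section~\ref{sec:4} contains the proof of Theorem~\ref{thm:main1}. The key point is that the excess $E-E_W$ inherits the contraction property. By duality, the excess can then be reproduced by finitely many small resistors joined by thin wires.

In Section~\ref{sec:5} we prove \eqref{eq:res2}. Wires are not available in the plane. Instead, we use the lattice property of each of $V$ and $V^*$ to decompose boundary values of functions in the other one. Section~\ref{sec:6} contains examples and further remarks.

\section{Sobolev Spaces}\label{sec:2}

Throughout, $(X,\ud,\mm)$ is a compact $\PI_1$ space with more than one point: $\mm$ is doubling and a $1$-Poincar\'e inequality holds. Integrals and $L^s$ norms refer to $\mm$ unless otherwise specified. We write $v_{x,r}$ for the mean of $v$ on $B(x,r)$, and $v_{x,0}:=v(x)$ if $v$ is continuous. Constants $C$ depend only on the space, on $p$ and on the number $N$ of functions under consideration.

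We use the following standard facts; see \cite{Che,FHK,HKST} and \cite[Sections 2 and 3]{APS}.
\begin{itemize}
\item[(i)] There are a measurable field of Euclidean spaces of bounded dimension, whose sections we call vector fields, and a linear map $D$ from $W^{1,1}:=W^{1,1}(X,\ud,\mm)$ to vector fields. It is local, obeys the usual chain rules, and satisfies $C^{-1}|\nabla u|_w\le|Du|\le|\nabla u|_w$, where $|\nabla u|_w$ is the minimal $1$-weak upper gradient. With the norm $\|u\|_{1,1}:=\|u\|_1+\|Du\|_1$, the space $W^{1,1}$ is complete and embeds compactly in $L^1$. In particular the graph of $D$ is weakly closed in $L^1$. The Poincar\'e inequality holds on $W^{1,1}$.
\item[(ii)] For $u\in W^{1,1}$ there are Lipschitz functions $u_k\to u$ in $W^{1,1}$ with $\mm(\{u_k\ne u\})\to0$ \cite[Proposition 2.10]{APS}.
\item[(iii)] Any $x,y\in X$ are joined by a shortest curve, of length at most $C\ud(x,y)$.
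\item[(iv)] For a maximal $r$-separated set $\{z_i\}$, the balls $B(z_i,Cr)$ have bounded overlap. There is a partition of unity by $C/r$-Lipschitz functions $\phi_i$ vanishing outside $B(z_i,2r)$.
\end{itemize}

For an integrable vector field $b$, the equation $-\dv b=f$ means that $\int b\cdot Dv=\int fv$ for all $v\in\Lip(X)$. We say that a linear functional $\lambda$ on $\Lip(X)$ is \emph{dominated} by a nonnegative $g\in L^1$ if $|\lambda(v)|\le\int g|Dv|$ for all $v$. By the Hahn--Banach theorem, this holds if and only if $\lambda(v)=\int b\cdot Dv$ for some $b$ with $|b|\le g$.

Fix a sufficiently large structural constant $\Lambda\geq1$ and put
\[
\kappa_{x,r}:=\frac{r}{\mm(B(x,r))}\,\chi_{B(x,\Lambda r)},\qquad\text{so that }\int\kappa_{x,r}\le Cr.
\]
If $\ud(x,y)\le r$ and $r/2\le t\le r$, the Poincar\'e inequality on $B(x,2r)$ gives
\begin{equation}\label{eq:poinc}
\frac1{\mm(B(x,r))}\int_{B(x,r)}|v-v_{x,r}|+|v_{x,r}-v_{y,t}|\le C\int\kappa_{x,r}|Dv|.
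\end{equation}
Summing over balls centred at $y$ with geometrically decreasing radii, we get the following.

\begin{lem}\label{lem:funnel}
If $\ud(x,y)\le r$ and $0\le t\le r$, then $v\mapsto v_{x,r}-v_{y,t}$ is dominated by a function $g$ which vanishes outside $B(x,2\Lambda r)$ and satisfies $\int g\le Cr$. If $t>0$, then $g$ can be taken bounded.
\end{lem}

\begin{lem}\label{lem:dense}
The space $\mathcal D$ of bounded vector fields with bounded divergence is dense among integrable vector fields.
\end{lem}

\begin{proof}
Let $b$ be bounded. For $v\in\Lip(X)$ put $v_r:=\sum_iv_{z_i,r}\phi_i$, with the notation of (iv). The Poincar\'e inequality gives $\|Dv_r\|_1\le C\|Dv\|_1$ and $\|Dv_r\|_\infty\le C\Lip(v)$. Since $v_r\to v$ uniformly, $Dv_r\to Dv$ weakly$^*$.

The functional $v\mapsto\int b\cdot Dv_r$ is given by integration against a bounded function, and it is dominated by the constant $C\|b\|_\infty$. So it is represented by some $b_r\in\mathcal D$ with $|b_r|\le C\|b\|_\infty$. Along a sequence $r\downarrow0$ we have $b_r\to b_*$ weakly$^*$, and $\dv(b-b_*)=0$. The fields $b_r+b-b_*$ belong to $\mathcal D$ and converge weakly in $L^1$ to $b$. We conclude by Mazur's lemma.
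\end{proof}

We give $\R^N$ the $\ell^p$ norm and $X\times\R^N$ the sum distance. For tuples $U=(u_1,\dots,u_N)$ of functions and $\bb=(b_1,\dots,b_N)$ of vector fields we write
\[
|DU|:=\Big(\sum_i|Du_i|^p\Big)^{1/p},\qquad|\bb|:=\Big(\sum_i|b_i|^q\Big)^{1/q},\qquad E(U):=\sum_iE(u_i).
\]

\section{Weighted Sobolev Spaces and Their Limits}\label{sec:3}

A \emph{weight} is a Borel function $\rho:X\to(0,\infty)$ satisfying \eqref{eq:weight}. It is \emph{tame} if $\rho$ and $\rho^{-1}$ are essentially bounded. Convergence of weights always means \eqref{eq:conv}, and $\sigma_k:=\rho_k^{1-q}$.

We endow $W$ with the norm $\|u\|_1+\|Du\|_{L^p(\rho\mm)}$. By H\"older's inequality $W$ embeds in $W^{1,1}$ and is complete. By the Poincar\'e inequality it is isomorphic to a closed subspace of $\R\times L^p(\rho\mm)$, so it is reflexive. Truncation shows that the spaces $W^{1,p}_\rho$ and $H^{1,p}_\rho$ of \cite{APS} are $W\cap L^p(\rho\mm)$ and $H\cap L^p(\rho\mm)$, and that they coincide if and only if $W=H$.

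An \emph{intermediate space} is a closed subspace $V$ of $W$ containing $H$. By reflexivity $E_V$ is lower semicontinuous in $L^1$. We write $\Ch_\rho:=E_H$ when the weight has to be displayed. For tame $\rho$ this is the usual weighted energy on $W^{1,p}(X,\ud,\mm)$. Lower semicontinuity and $\Gamma$-convergence always refer to $L^1(\mm)$.

\begin{defi}[Attainability]
A functional $E:L^1\to[0,\infty]$ is attainable at $\rho$ if it is the $\Gamma$-limit of $\Ch_{\rho_k}$ for some tame weights $\rho_k\to\rho$. An intermediate space $V$ is attainable if $E_V$ is.
\end{defi}

\begin{defi}[Admissible energy]\label{def:adm}
A functional $E:L^1\to[0,\infty]$ is contractive if \eqref{eq:contr} holds for all $N,M$, all Lipschitz $T:\R^N\to\R^M$ and all $u_i$ with $E(u_i)<\infty$. It is admissible if it is contractive and lower semicontinuous, and $E_W\le E\le E_H$.
\end{defi}

An admissible $E$ is $p$-homogeneous and convex, as one sees by taking $T(a)=ta$ and $T(a,a')=(a+a')/2$. Moreover, $E(u)$ is the limit of the energies of the truncations of $u$.

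\begin{lem}\label{lem:lattice}
An intermediate space $V$ is a lattice if and only if $E_V$ is admissible. In this case $V\cap L^\infty$ is an algebra and is dense in $V$. Both $H$ and $W$ are lattices.
\end{lem}

\begin{proof}
Clearly $W$ is a lattice, and so is $V$ if $E_V$ is contractive. If Lipschitz functions $u_k$ converge to $u$ in $W$, then $u_k^+$ is bounded in $H$, so $u^+\in H$.

Let $V$ be a lattice and $U\in V^N$. An $L$-Lipschitz function $T:\R^N\to\R$ is the infimum of the functions $T(a^j)+L\sum_i|a_i-a^j_i|$, where $(a^j)$ is dense in $\R^N$. The finite minima, composed with $U$, form a bounded sequence in $V$ which converges to $T(U)$ in $L^1$. Hence $T(U)\in V$. This also gives the assertions on $V\cap L^\infty$.

If $T:\R^N\to\R^M$ is Lipschitz and $C^1$, then at almost every point and for every unit vector $\theta$ in the fibre,
\[
\sum_j|D(T_j(U))\cdot\theta|^p\le\Lip(T)^p\sum_i|Du_i\cdot\theta|^p.
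\]
Averaging in $\theta$ and integrating against $\rho\mm$ gives \eqref{eq:contr}. For general $T$ we mollify and use lower semicontinuity.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\rho_k\to\rho$, and let $u_k\in W^{1,1}$ be such that $\|u_k\|_1+\int|Du_k|^p\rho_k$ is bounded. Then, along a subsequence, $u_k\to u\in W$ in $L^1$ and $\rho_k^{1/p}Du_k\to\rho^{1/p}Du$ weakly in $L^p$.
\end{lem}

\begin{proof}
We may assume $\rho_k^{1/p}Du_k\to\xi$ weakly in $L^p$. Since $\rho_k^{-1/p}\to\rho^{-1/p}$ strongly in $L^q$, we get $Du_k\to\rho^{-1/p}\xi$ weakly in $L^1$. Now use (i).
\end{proof}

\begin{prop}[Necessary conditions]\label{prop:nec}
If $\rho_k\to\rho$ and $\Ch_{\rho_k}$ $\Gamma$-converges to $E$, then $E$ is admissible.
\end{prop}

\begin{proof}
A $\Gamma$-limit is lower semicontinuous, and $E\ge E_W$ by Lemma~\ref{lem:compact}. Constant sequences give $E\le E_H$ on $\Lip(X)$, hence everywhere. Each $\Ch_{\rho_k}$ is contractive by Lemma~\ref{lem:lattice}. Applying $T$ to recovery sequences for $u_1,\dots,u_N$ gives \eqref{eq:contr} for $E$.
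\end{proof}

Let $E$ be admissible. We call $(u,f)$ a \emph{solution pair} if $u,f\in L^\infty$ and $u$ minimizes $v\mapsto E(v)/p-\int fv$ on $L^1$. By homogeneity, $\int fu=E(u)$. To finitely many solution pairs $(u_i,f_i)$ we associate the tuples $U$, $F$ and the fluxes $b_i:=\rho|Du_i|^{p-2}Du_i$. Then $\bb\in L^1$ and
\begin{equation}\label{eq:young}
|DU||\bb|=\rho|DU|^p=\sigma|\bb|^q.
\end{equation}

\begin{prop}[Criterion for attainability]\label{prop:crit}
Let $E$ be admissible. Suppose that for every finite family of solution pairs there are Lipschitz maps $U^k\to U$ in $W^{1,1}$ and bounded fields $\bb^k\to\bb$ in $L^1$ such that
\begin{equation}\label{eq:goal}
-\dv\bb^k=F,\qquad\limsup_{k\to\infty}\int|DU^k||\bb^k|\le E(U).
\end{equation}
Then $E$ is attainable.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Given finitely many solution pairs and $\eps>0$, there is a tame weight $\eta$ with $\|\eta-\rho\|_1+\|\eta^{1-q}-\sigma\|_1<\eps$ such that each $u_i$ is within $\eps$ in $L^1$ of an $\eps$-minimizer of $v\mapsto\Ch_\eta(v)/p-\int f_iv$.}

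Pass to a subsequence converging almost everywhere. By Egorov's theorem there is a set $A$ on which $\rho$, $\rho^{-1}$, $DU$ are bounded and $DU^k$, $\bb^k$ converge uniformly, with
\[
\int_{X\setminus A}(2+\rho+\sigma+|DU|+|\bb|)<\eps.
\]
Define tame weights by
\[
\eta_k:=\rho\ \text{ on }A,\qquad\eta_k:=\frac{1+|\bb^k|}{(1+|DU^k|)^{p-1}}\ \text{ on }X\setminus A.
\]
Outside $A$ we have $\eta_k\le1+|\bb^k|$ and $\eta_k^{1-q}\le1+|DU^k|$. Thus $\eta_k$ is as close to $\rho$ as required when $k$ is large.

Outside $A$, both $\eta_k|DU^k|^p$ and $\eta_k^{1-q}|\bb^k|^q$ are at most $(1+|DU^k|)(1+|\bb^k|)$. On $A$, by \eqref{eq:young}, each differs from $|DU^k||\bb^k|$ by a quantity tending uniformly to zero. Since $\int F\cdot U^k\to E(U)$, we deduce from \eqref{eq:goal} that for large $k$
\begin{equation}\label{eq:gap}
\sum_i\Big(\frac1p\Ch_{\eta_k}(u_i^k)-\int f_iu_i^k+\frac1q\int\eta_k^{1-q}|b_i^k|^q\Big)<\eps.
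\end{equation}
On the other hand, $-\dv b_i^k=f_i$ and Young's inequality give
\[
\frac1p\Ch_{\eta_k}(v)-\int f_iv\ge-\frac1q\int\eta_k^{1-q}|b_i^k|^q\qquad\text{for all }v.
\]
So every term in \eqref{eq:gap} is nonnegative, and each $u_i^k$ is an $\eps$-minimizer.

\smallskip
\textbf{Step 2.} \emph{Conclusion.} Let $(g_i)$ be a sequence of bounded functions dense in $L^2$, and let $u_i$ minimize $E(v)/p+\|v-g_i\|_2^2/2$. By truncation $u_i$ is bounded. By convexity and truncation, $(u_i,f_i)$ is a solution pair with $f_i:=g_i-u_i$.

Apply Step 1 to the first $N$ pairs with $\eps=1/N$, obtaining tame weights $\rho_N\to\rho$. Since $L^1$ is separable, a subsequence of $\Ch_{\rho_N}$ has a $\Gamma$-limit $\widetilde E$, which is admissible by Proposition~\ref{prop:nec}. Limits of almost minimizers are minimizers, so $u_i$ minimizes $\widetilde E(v)/p-\int f_iv$. It therefore minimizes $\widetilde E(v)/p+\|v-g_i\|_2^2/2$ as well.

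The proximal maps of $E/p$ and $\widetilde E/p$ in $L^2$ are continuous and agree on a dense set, so they coincide. A proper, convex, lower semicontinuous function on a Hilbert space is determined up to a constant by its proximal map \cite{Mor}. Since $E(0)=\widetilde E(0)=0$, we get $E=\widetilde E$ on $L^2$, and on $L^1$ by truncation.
\end{proof}

\section{Identification of Limits in Dimension Larger Than Two}\label{sec:4}

\begin{teo}[Identification of limit energies]\label{thm:main1}
Let $(X,\ud,\mm)$ be a compact $\PI_1$ space satisfying \eqref{eq:dim}, let $p\in(1,\infty)$ and let $\rho$ satisfy \eqref{eq:weight}. For $E:L^1\to[0,\infty]$ the following are equivalent:
\begin{itemize}
\item[(a)] $E$ is attainable at $\rho$;
\item[(b)] $E$ is the $\Gamma$-limit of $\Ch_{\rho_k}$ for some weights $\rho_k\to\rho$, not necessarily tame;
\item[(c)] $E$ is admissible.
\end{itemize}
In particular, an intermediate space is attainable if and only if it is a lattice.
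\end{teo}

By Section~\ref{sec:3}, it remains to verify \eqref{eq:goal} for an admissible $E$, which we now fix. Where $E$ is finite we define the \emph{excess} $R:=E-E_W$. It is nonnegative and vanishes on $\Lip(X)$.

\begin{prop}[The excess is contractive]\label{prop:excess}
Let $U$ be bounded with $E(U)<\infty$, and let $T:\R^N\to\R^M$ be Lipschitz and $C^1$. Then $R(T(U))\le\Lip(T)^pR(U)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{A measure which dominates $E$.} We use the separation argument of Pietsch's domination theorem \cite{Pie}. Let $Z=(Z_1,\dots,Z_n)$ take values in a closed cube $K\subset\R^n$, with $E(Z)<\infty$. Put $K':=K\times\{\theta\in\R^n:|\theta|=1\}$.

Consider the convex cone in $C(K')$ formed by the finite sums of functions
\[
(z,\theta)\mapsto E(Z)\,|\nabla\Phi(z)\cdot\theta|^p-E(\Phi(Z)),\qquad\Phi\in C^1(\R^n).
\]
Every element has a nonnegative maximum. Indeed, this is \eqref{eq:contr} for the map $(\Phi_1,\dots,\Phi_m)$ composed with the coordinatewise retraction onto $K$. Separating the cone from the strictly negative functions gives a probability measure on $K'$ which is nonnegative on the cone. Multiplying it by $E(Z)$, we obtain a measure $\nu$ of mass $E(Z)$ such that
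\begin{equation}\label{eq:pietsch}
E(\Phi(Z))\le\int|\nabla\Phi(z)\cdot\theta|^p\,\ud\nu(z,\theta)\qquad\text{for all }\Phi\in C^1(\R^n).
\end{equation}

Let $\nu_i$ be the projection of $|\theta_i|^p\nu$ on $K$. By \eqref{eq:pietsch}, $E(Z_i)\le\nu_i(K)$. Both sides have the same sum over $i$, so equality holds.

Now apply \eqref{eq:pietsch} and $E_W\le E$ to $\Phi(z)=\eps\varphi(z)\sin(s+z_i/\eps)$, where $\varphi\in C^1$. Integrating over $s\in[0,2\pi]$ and letting $\eps\downarrow0$ gives $\int|\varphi(Z)|^p|DZ_i|^p\rho\le\int|\varphi|^p\,\ud\nu_i$. Therefore
\begin{equation}\label{eq:local}
\int_{Z^{-1}(S)}|DZ_i|^p\rho\le\nu_i(S)\qquad\text{for all Borel sets }S\subset K.
\end{equation}
If $Z_i$ is Lipschitz, the total masses agree, so equality holds in \eqref{eq:local}.

\smallskip
\textbf{Step 2.} \emph{Splitting the measure.} Assume $\Lip(T)=1$. Let $G:X\to\R^N$ be Lipschitz and apply Step 1 to $Z=(U,T(G))$. Write $z=(a,h)$ and $\theta=(\theta_a,\theta_h)$ accordingly, and put
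\[
S_j:=\{(a,h)\in K:\ T_j(a)=h_j\},\qquad S:=\bigcap_jS_j.
\]
Use \eqref{eq:pietsch} with $\Phi=T_j(a)-\eps\arctan((T_j(a)-h_j)/\eps)$. As $\eps\downarrow0$, $\Phi(Z)\to T_j(U)$ uniformly. Moreover $\nabla\Phi\cdot\theta$ converges boundedly to $\theta_{h_j}$ on $S_j$ and to $\nabla T_j(a)\cdot\theta_a$ elsewhere. Lower semicontinuity gives
\[
E(T_j(U))\le\int_{\{z\in S_j\}}|\theta_{h_j}|^p\,\ud\nu+\int_{\{z\notin S\}}|\nabla T_j(a)\cdot\theta_a|^p\,\ud\nu.
\]

By the equality case of \eqref{eq:local}, the first term is the integral of $|D(T_j(G))|^p\rho$ over $\{T_j(G)=T_j(U)\}$. By locality it is at most $E_W(T_j(U))$. Using \eqref{eq:local} again, the sum over $j$ of the second terms is at most
\[
\sum_{i=1}^N\nu_i(K\setminus S)=E(U)-\sum_{i=1}^N\nu_i(S)\le E(U)-\int_{\{G=U\}}|DU|^p\rho.
\]
Hence $R(T(U))\le R(U)+\int_{\{G\ne U\}}|DU|^p\rho$. The last integral can be made arbitrarily small by (ii).
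\end{proof}

For a Lipschitz map $T:X\times\R^N\to\R^N$ we put
\[
T[U](x):=T(x,U(x)),\qquad\Lip_v(T):=\sup_x\Lip(T(x,\cdot)).
\]
Let $\mathcal T$ be the class of finite sums $T(x,a)=\sum_l\phi_l(x)S_l(a)$, where $\phi_l\in\Lip(X)$ and $S_l$ is bounded, Lipschitz and $C^1$. For $T\in\mathcal T$ the chain rule gives
\begin{equation}\label{eq:chain}
|D(T[U])|\le C\Lip(T)(1+|DU|).
\end{equation}
Every Lipschitz $T$ is a locally uniform limit of maps $T'\in\mathcal T$ with $\Lip_v(T')\le\Lip_v(T)$ and $\Lip(T')\le C\Lip(T)$. To see this, retract the variable $a$ onto a large cube, mollify in $a$, and interpolate the values at the points $z_i$ with the partition of unity in (iv).

Fix a finite family of solution pairs, with associated $U,F,\bb$. For any $U',\bb'$ for which the integrals exist, we define the \emph{defect}
\[
\mathcal L_{U',\bb'}(T):=\int F\cdot T[U']-\int\bb'\cdot D(T[U']).
\]

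\begin{lem}\label{lem:defect}
For all $T\in\mathcal T$ we have $\mathcal L_{U,\bb}(T)\le R(U)\Lip_v(T)$.
\end{lem}

\begin{proof}
Let $\Delta$ be the convex hull of the range of $\phi=(\phi_l)_l$. For $h\in\Delta$ the map $\sum_lh_lS_l$ is $\Lip_v(T)$-Lipschitz. Let $P$ be a smooth Lipschitz map of the ambient Euclidean space into the $\delta$-neighbourhood of $\Delta$, equal to the identity on $\Delta$.

For $t>0$ apply Proposition~\ref{prop:excess} to the tuple $(n\phi,U)$ and the map
\[
(h,a)\mapsto a+t\sum_lP_l(h/n)S_l(a).
\]
Since $R(n\phi_l)=0$, letting $n\to\infty$ and then $\delta\downarrow0$ gives
\[
R(U+tT[U])\le(1+t\Lip_v(T))^pR(U).
\]
By minimality of the $u_i$,
\[
pt\int F\cdot T[U]\le E_W(U+tT[U])-E_W(U)+\big((1+t\Lip_v(T))^p-1\big)R(U).
\]
Divide by $pt$ and let $t\downarrow0$.
\end{proof}

We need two constructions. The first carries a unit flux between two prescribed values, inside a small ball and at the optimal cost.

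\begin{lem}[Resistors]\label{lem:resistor}
Let $G:X\to\R^N$ be Lipschitz, $x\in X$, $a,a'\in\R^N$ and $\delta>0$. There are $y\in B(x,\delta)$, a Lipschitz map $G'$ and an integrable field $b$ such that $G'=G$ and $b=0$ outside $B(x,\delta)$, $G'(x)=a$, $G'(y)=a'$, and
\begin{gather*}
\int b\cdot Dv=v(y)-v(x)\qquad\text{for all }v\in\Lip(X),\\
\|G'-G\|_{1,1}+\|b\|_1<\delta,\qquad\int|DG'||b|<|a'-a|+\delta.
\end{gather*}
\end{lem}

\begin{proof}
Take $y$ with $r:=\ud(x,y)>0$ small, and put $O:=B(x,2\Lambda r)$, $O':=B(x,4\Lambda r)$. By \eqref{eq:dim}, $\mm(O')=o(r)$. By Lemma~\ref{lem:funnel}, $v\mapsto v(y)-v(x)$ is dominated by some $g_1$ vanishing outside $O$, with $\int g_1\le Cr$. Let $g:=g_1+\chi_{O'}$, and let $\|\cdot\|$ be the norm of $L^2(g\mm)$.

By the Riesz theorem, there is $\xi$ in the $\|\cdot\|$-closure of $\{Dv:v\in\Lip(X)\}$ such that $b:=g\xi$ represents this functional. We have $\|\xi\|\le(\int g)^{1/2}\le C\sqrt r$. Testing with $\ud(x,\cdot)$ gives $\|\xi\|\ge\sqrt r/C$.

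Take $v$ with $Dv$ close to $\xi$, so that $v(y)-v(x)$ is close to $\|\xi\|^2$. Normalizing and truncating $v$, we obtain a Lipschitz function $w:X\to[0,1]$ with $w(x)=0$, $w(y)=1$ and $\|Dw\|\le(1+r)/\|\xi\|$. The Cauchy--Schwarz inequality yields
\begin{gather*}
\int|b||Dw|\le1+r,\qquad\int|b|\le Cr,\\
\frac1r\int_{O'\setminus O}|b|+\int_{O'}|Dw|\le C\Big(\frac{\mm(O')}r\Big)^{1/2}.
\end{gather*}

Let $\zeta$ be a $1/r$-Lipschitz cutoff equal to $1$ on $O$ and to $0$ outside $O'$. Put
\[
G':=G+\zeta\big(a+w(a'-a)-G\big).
\]
Then $|DG'|\le|DG|+|a'-a||Dw|+Mr^{-1}\chi_{O'\setminus O}$, with $M$ independent of $r$. All assertions follow for $r$ small.
\end{proof}

The second construction removes a small defect. Only here is the full strength of \eqref{eq:dim} used.

\begin{lem}[Wires]\label{lem:wires}
Let $G:X\to\R^N$ be Lipschitz, $\eps>0$, and let $\lambda\in L^\infty(X;\R^N)$ satisfy $\int\lambda\cdot T[G]\le\eps\Lip(T)$ for all Lipschitz $T$. For every $\delta>0$ there are a Lipschitz map $G'$ and bounded fields $\bb'$ with
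\[
-\dv\bb'=\lambda,\qquad\|G'-G\|_{1,1}\le\delta,\qquad\int(1+|DG'|)|\bb'|\le C\eps.
\]
\end{lem}

\begin{proof}
The $s$-neighbourhood $N_s(\gamma)$ of a rectifiable curve $\gamma$ is covered by $O(1/s)$ balls of radius $2s$. So \eqref{eq:dim} implies
\begin{equation}\label{eq:tube}
\mm(N_s(\gamma))=o(s)\qquad\text{as }s\downarrow0.
\end{equation}

\textbf{Step 1.} \emph{Reduction to finitely many dipoles.} Put $L:=1+\Lip(G)$ and
\[
\ud_G(x,y):=\ud(x,y)+|G(x)-G(y)|\le L\,\ud(x,y).
\]
By McShane extension from the graph of $G$, each component of $\lambda$ has mean zero and Kantorovich norm at most $\eps$ with respect to $\ud_G$. Fix $r$ with $Lr\|\lambda\|_\infty\mm(X)\le\eps$. Partition $X$ into Borel sets $X_i\subset B(z_i,r)$, with $z_i$ as in (iv). Kantorovich duality, applied to each component, gives a finite decomposition
\[
\sum_i\Big(\int_{X_i}\lambda\Big)\delta_{z_i}=\sum_{j=1}^Jc_j(\delta_{y_j'}-\delta_{x_j'}),
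\]
where $c_j\in\R^N$, $\sum_j|c_j|\le C\|\lambda\|_1$ and $\sum_j|c_j|\ud_G(x_j',y_j')\le C\eps$.

By \eqref{eq:tube}, rectifiable curves are $\mm$-negligible. So we can choose successively distinct points $x_j\in B(x_j',r)$ and $y_j\in B(y_j',r)$ outside $\gamma_1\cup\dots\cup\gamma_{j-1}$, and a shortest curve $\gamma_j$ joining them. We still have $\sum_j|c_j|\ud_G(x_j,y_j)\le C\eps$. Choose $t\in(0,r)$ so small that $8\Lambda t<\ud(x_j,y_j)$ and
\[
O_j:=B(x_j,2\Lambda t)\cup B(y_j,2\Lambda t)
\]
has positive distance from $\gamma_i$ whenever $i<j$.

For $v\in\Lip(X)$ we have
\begin{multline}\label{eq:rest}
\int\lambda v-\sum_jc_j(v_{y_j,t}-v_{x_j,t})\\
=\sum_i\int_{X_i}\lambda\,(v-v_{z_i,r})+\sum_jc_j\big(v_{y_j',r}-v_{y_j,t}-v_{x_j',r}+v_{x_j,t}\big).
\end{multline}
By \eqref{eq:poinc} and Lemma~\ref{lem:funnel}, each component of this functional is dominated by a bounded $g_0$ with $\int g_0\le Cr\|\lambda\|_\infty\mm(X)$. Hence $\int(1+|DG|)g_0\le C\eps$.

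\smallskip
\textbf{Step 2.} \emph{One wire.} The map
\[
z\mapsto G(x_j)+\frac{\ud(z,x_j)}{\ud(x_j,y_j)}\big(G(y_j)-G(x_j)\big)
\]
agrees with $G$ at $x_j$ and $y_j$, and has Lipschitz constant $|G(y_j)-G(x_j)|/\ud(x_j,y_j)$. Using a cutoff, we modify it within distance $4\Lambda t$ of these two points to get a $CL$-Lipschitz map $A_j$ equal to $G$ on $O_j$.

Let $0<s<t$. We compare the means at radii $t$ and $s$ about each endpoint by Lemma~\ref{lem:funnel}. We then apply \eqref{eq:poinc}, at radius $s$, to points of $\gamma_j$ spaced by arclength $s$. It follows that $v\mapsto v_{y_j,t}-v_{x_j,t}$ is dominated by a bounded function $g_j$ which vanishes outside $O_j\cup N_{\Lambda s}(\gamma_j)$.

There are at most $C\ud(x_j,y_j)/s$ points in this chain. Since $\gamma_j$ is a shortest curve, (iii) shows that at most $Ct/s$ of them are within $5\Lambda t$ of an endpoint. Therefore, uniformly in $s$,
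\begin{equation}\label{eq:wire}
\int(1+|DA_j|)g_j\le C\big(\ud_G(x_j,y_j)+Lt\big).
\end{equation}

\textbf{Step 3.} \emph{Inserting the wires.} Let $\zeta_j$ be a $1/s$-Lipschitz cutoff equal to $1$ on $N_{\Lambda s}(\gamma_j)$ and to $0$ outside $N_{2\Lambda s}(\gamma_j)$. By \eqref{eq:tube}, $\|\zeta_j\|_{1,1}\to0$ as $s\downarrow0$. Define
\[
G_0:=G,\qquad G_j:=G_{j-1}+\zeta_j(A_j-G_{j-1}).
\]
At the $j$-th stage choose $s=s_j$ so small that $\zeta_j$ vanishes on $O_i$ for all $i>j$, and
\[
\|G_j-G_{j-1}\|_{1,1}\Big(1+\Big\|g_0+\sum_{i<j}|c_i|g_i\Big\|_\infty\Big)\le2^{-j}\min\{\delta,\eps\}.
\]
On $O_j$ we have $G_{j-1}=G=A_j$. Hence $G_j=A_j$ wherever $g_j\ne0$.

Put $G':=G_J$ and $g:=g_0+\sum_j|c_j|g_j$. By \eqref{eq:wire},
\[
\int(1+|DG'|)g\le\int(1+|DG|)g_0+\sum_j|c_j|\int(1+|DA_j|)g_j+\eps\le C\eps.
\]
By \eqref{eq:rest}, the bounded function $g$ dominates each component of $v\mapsto\int\lambda v$. This provides $\bb'$.
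\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
We verify \eqref{eq:goal}. Fix $\eps>0$.

\smallskip
\textbf{Step 1.} \emph{Regularization.} Let $U^0$ be a Lipschitz approximation of $U$ as in (ii), and put $A:=\{U^0=U\}$. By locality and \eqref{eq:chain}, for $T\in\mathcal T$,
\[
|\mathcal L_{U^0,\chi_A\bb}(T)-\mathcal L_{U,\bb}(T)|\le C\Lip(T)\Big(\|F\|_\infty\|U^0-U\|_1+\int_{X\setminus A}(1+|DU|)|\bb|\Big).
\]
Choose $U^0$ so that the last factor is small. Since $DU^0$ is bounded, Lemma~\ref{lem:dense} then allows us to replace $\chi_A\bb$ by $\bb^0\in\mathcal D^N$ in such a way that
\[
\|U^0-U\|_{1,1}+\|\bb^0-\bb\|_1\le\eps,\qquad\int|DU^0||\bb^0|\le E_W(U)+\eps,
\]
and $|\mathcal L_{U^0,\bb^0}(T)-\mathcal L_{U,\bb}(T)|\le\eps\Lip(T)$ on $\mathcal T$.

Now $\mathcal L_{U^0,\bb^0}(T)=\int(F+\dv\bb^0)\cdot T[U^0]$ is given by a compactly supported vector measure on $X\times\R^N$. By Lemma~\ref{lem:defect} and approximation,
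\begin{equation}\label{eq:support}
\mathcal L_{U^0,\bb^0}(T)\le R(U)\Lip_v(T)+C\eps\Lip(T)\qquad\text{for all Lipschitz }T.
\end{equation}

\textbf{Step 2.} \emph{Duality.} Consider the space of compactly supported $\R^N$-valued measures on $X\times\R^N$ with total mass zero, endowed with the Kantorovich norm $\|\mu\|_K:=\sup\{\mu(T):\Lip(T)\le1\}$. Its dual is the space of Lipschitz maps modulo constants. The finite sums
\[
\mu(T)=\sum_e\beta_e\cdot\big(T(x_e,a_e')-T(x_e,a_e)\big)\quad\text{with}\quad\sum_e|\beta_e|_{\ell^q}|a_e'-a_e|\le R(U)
\]
form a convex set, whose support function is $R(U)\Lip_v(T)$. By \eqref{eq:support} and the Hahn--Banach theorem, one of them satisfies $\|\mathcal L_{U^0,\bb^0}-\mu\|_K\le C\eps$. Moving the points $x_e$ slightly, we may assume that they are distinct.

\smallskip
\textbf{Step 3.} \emph{Resistors.} Apply Lemma~\ref{lem:resistor} to $U^0$ and to each triple $(x_e,a_e,a_e')$, in disjoint balls of radius $\delta$. This gives a Lipschitz map $U^1$, points $y_e$ and fields $b_e$. Put $\bb^1:=\bb^0+\sum_e\beta_eb_e$. Then
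\[
\mathcal L_{U^1,\bb^1}(T)=\int(F+\dv\bb^0)\cdot T[U^1]-\sum_e\beta_e\cdot\big(T(y_e,a_e')-T(x_e,a_e)\big).
\]
Recall that $\bb^0$ and $\dv\bb^0$ are bounded. For $\delta$ small we therefore have
\begin{equation}\label{eq:almost}
\begin{gathered}
|\mathcal L_{U^1,\bb^1}(T)|\le C\eps\Lip(T),\qquad\|U^1-U\|_{1,1}+\|\bb^1-\bb\|_1\le C\eps,\\
\int|DU^1||\bb^1|\le E_W(U)+R(U)+C\eps=E(U)+C\eps.
\end{gathered}
\end{equation}

\textbf{Step 4.} \emph{Wires.} Since $U^1$ is Lipschitz, Lemma~\ref{lem:dense} allows us to replace $\bb^1$ by $\bb^2\in\mathcal D^N$ while preserving \eqref{eq:almost}. Apply Lemma~\ref{lem:wires} to $G=U^1$ and $\lambda=F+\dv\bb^2$, with $\delta=\eps/(1+\|\bb^2\|_\infty)$.

The resulting pair $(G',\bb^2+\bb')$ is within $C\eps$ of $(U,\bb)$ in $W^{1,1}\times L^1$. It satisfies $-\dv(\bb^2+\bb')=F$ and $\int|DG'||\bb^2+\bb'|\le E(U)+C\eps$. Since $\eps$ is arbitrary, Proposition~\ref{prop:crit} applies.
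\end{proof}

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main1}, $H=W$ if and only if $\Ch_{\rho_k}$ $\Gamma$-converges to $\Ch_\rho$ whenever $\rho_k\to\rho$.
\end{cor}

\begin{proof}
If $H=W$, then $\Ch_\rho$ is the only admissible energy, hence the only possible limit of a subsequence. If $H\ne W$, then $E_W$ is attainable and differs from $\Ch_\rho$.
\end{proof}

\section{Identification of Attainable Spaces in Dimension Two}\label{sec:5}

In this section $X=\bbT^2$, $\mm$ is Lebesgue measure and $D$ is the usual gradient. We put $D^\perp\psi:=(\partial_2\psi,-\partial_1\psi)$ and $[u,\psi]:=Du\cdot D^\perp\psi$. Let $W_\sigma$ and $H_\sigma$ be the spaces \eqref{eq:HW} with $(q,\sigma)$ in place of $(p,\rho)$. The two pairs play symmetric roles, since $\sigma^{1-p}=\rho$.

\begin{defi}[Conjugate space]
For an intermediate space $V$ we define
\[
V^*:=\Big\{\psi\in W_\sigma:\ \int[u,\psi]=0\text{ for all }u\in V\Big\}.
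\]
\end{defi}

This is an intermediate space between $H_\sigma$ and $W_\sigma$, and $V^{**}=V$. Indeed, $\{Du:u\in V\}$ is closed in $L^p(\rho\mm)$. Every field in $L^q(\sigma\mm)$ which annihilates it is divergence free, and so is the sum of a constant and of $D^\perp\psi$ for some $\psi\in V^*$.

\begin{teo}[Identification of attainable spaces on $\bbT^2$]\label{thm:main2}
Let $p\in(1,\infty)$ and let $\rho$ satisfy \eqref{eq:weight} on $\bbT^2$. An intermediate space $V$ is attainable if and only if $V$ and $V^*$ are lattices.
\end{teo}

\begin{proof}[Proof of necessity]
Let $\rho_k\to\rho$ be tame weights such that $\Ch_{\rho_k}$ $\Gamma$-converges to $E_V$. We know that $V$ is a lattice. Let $V'$ be the set of $L^1$ limits of sequences $\psi_k\in W^{1,q}$ with $\int|D\psi_k|^q\sigma_k$ bounded. Clearly $V'$ is a lattice, so it suffices to prove $V'=V^*$.

Let $\psi_k\to\psi$ be such a sequence, and let $u_k$ be a recovery sequence for $u\in V$. By Lemma~\ref{lem:compact}, $\rho_k^{-1/p}D\psi_k\to\rho^{-1/p}D\psi$ weakly in $L^q$. Likewise $\rho_k^{1/p}Du_k\to\rho^{1/p}Du$ weakly in $L^p$, and this convergence is strong because the norms converge. Hence $\int[u,\psi]=\lim_k\int[u_k,\psi_k]=0$, and $\psi\in V^*$.

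Conversely, let $\psi\in V^*$ and put $b_k:=(\rho_k/\rho)^{1/p}D^\perp\psi$. Then $b_k\to D^\perp\psi$ in $L^1$, and $\int|b_k|^q\sigma_k$ does not depend on $k$. We claim that
\[
\eps_k:=\sup\Big\{\int b_k\cdot Dv:\ \Ch_{\rho_k}(v)\le1\Big\}\to0.
\]
Indeed, any sequence of competitors $v_k$ with mean zero has a subsequence converging as in Lemma~\ref{lem:compact}. Its limit $v$ lies in $V$ by $\Gamma$-convergence, so $\int b_k\cdot Dv_k\to\int[v,\psi]=0$.

By the Hahn--Banach theorem there are fields $c_k$ with $\|c_k\|_{L^q(\sigma_k\mm)}\le\eps_k$ and $\dv(b_k-c_k)=0$. Write $b_k-c_k=D^\perp\psi_k+e_k$, with $e_k$ constant and $\int\psi_k=\int\psi$. Then $c_k\to0$ in $L^1$ and $e_k\to0$. Thus $\psi_k\to\psi$ in $W^{1,1}$ with bounded energies, and $\psi\in V'$.
\end{proof}

From now on $V$ and $V^*$ are lattices. Sufficiency will follow from the next approximation result. For a single map, the absence of concentrated Jacobians is known not to guarantee an approximation of this kind \cite{GMS}. The proof uses that $V$ and $V^*$ are the full annihilators of each other.

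\begin{prop}\label{prop:planar}
For $U\in V^N$ and $\Psi\in(V^*)^N$ there are Lipschitz maps $U^k\to U$ and $\Psi^k\to\Psi$ in $W^{1,1}$ such that $|DU^k||D\Psi^k|\to|DU||D\Psi|$ in $L^1$.
\end{prop}

We first work in a small open square $Q$ of side $r$. Suppose that $\partial Q$ is divided into nondegenerate closed arcs $P_1,P_1',\dots,P_n,P_n'$, in counterclockwise order, with indices modulo $n$.

Let $V_Q$ be the space of $v\in V$ which are equal to a constant $\hat v_k$ near each $P_k$. Let $V_Q^*$ be the space of $\psi\in V^*$ which are equal to a constant $\hat\psi_k$ near each $P_k'$. We also need a local version of the latter. Let $\mathcal S$ consist of all $\psi\in W^{1,1}(Q)$ with $D\psi\in L^q(\sigma\mm)$ which are equal to a constant $\hat\psi_k$ near each $P_k'$ and satisfy
\begin{equation}\label{eq:locconj}
\int_Q[v,\psi]=0\qquad\text{for all }v\in V\text{ with compact support in }Q.
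\end{equation}
Restrictions of functions in $V_Q^*$ belong to $\mathcal S$. For $c,\theta\in\R^n$ put
\[
\omega(c,\theta):=\sum_k\theta_k(c_k-c_{k+1}).
\]

\begin{lem}\label{lem:stokes}
The space $\mathcal S$ is a lattice, and $\int_Q[v,\psi]=\omega(\hat v,\hat\psi)$ for all $v\in V_Q$, $\psi\in\mathcal S$.
\end{lem}

\begin{proof}
Let $\psi\in\mathcal S$, and let $v\in V$ have compact support in $Q$. The function $\psi$ is bounded on the boundary of almost every square concentric with $Q$. Hence there is a Lipschitz cutoff $\zeta$, constant on these boundaries, compactly supported in $Q$ and equal to $1$ near the support of $v$, such that $\psi$ is bounded on $\{D\zeta\ne0\}$. In particular $\zeta\psi\in W_\sigma$.

Let $\psi'$ be a truncation of $\psi$ which agrees with $\psi$ on $\{D\zeta\ne0\}$. For bounded $w\in V$,
\[
[w,\zeta\psi]=[\zeta w,\psi]+[w\psi',\zeta].
\]
The first term on the right has integral zero by \eqref{eq:locconj}. So does the second, because $w\psi'\in W^{1,1}(Q)$. By Lemma~\ref{lem:lattice}, $\zeta\psi\in V^*$. Hence $\zeta\psi^+\in V^*$, which gives $\int_Q[v,\psi^+]=0$. So $\mathcal S$ is a lattice.

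Now let $v\in V_Q$. By truncation we may assume that $v$ is bounded. Let $v^0$ be smooth and equal to $\hat v_k$ near each $P_k$. If $\zeta\in C_c^\infty(Q)$ equals $1$ outside a thin collar of $\partial Q$, then $(1-\zeta)(v-v^0)$ vanishes wherever $D\psi\ne0$. Applying \eqref{eq:locconj} to $\zeta(v-v^0)$, and then Stokes' theorem, we obtain
\[
\int_Q[v,\psi]=\int_Q[v^0,\psi]=-\int_{\partial Q}\psi\,\ud v^0=\omega(\hat v,\hat\psi).\qedhere
\]
\end{proof}

By an \emph{interval} we mean a proper cyclic interval $I=\{k+1,\dots,l\}$ of indices. Its indicator vector satisfies $\omega(\chi_I,\theta)=\theta_l-\theta_k$.

\begin{lem}[Decomposition into intervals]\label{lem:chords}
Let $g\in L^q(\sigma\mm)$ be nonnegative and vanish near each $P_k'$. For $c\in\R^n$ put
\[
\|c\|_g:=\inf\Big\{\int_Qg|Dv|:\ v\in V_Q,\ \hat v=c\Big\}.
\]
Then $c$ differs by a constant from a finite sum $\sum_\alpha t_\alpha\chi_{I_\alpha}$, where $t_\alpha>0$, the $I_\alpha$ are intervals, and $\sum_\alpha t_\alpha\|\chi_{I_\alpha}\|_g\le\|c\|_g$.
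\end{lem}

\begin{proof}
The seminorm $\|\cdot\|_g$ vanishes on constants. So $\delta(k,l):=\|\chi_{\{k+1,\dots,l\}}\|_g$, with $\delta(k,k):=0$, is a pseudodistance on the indices.

Fix $k\ne l$. Choose a linear form $\ell$ on $\R^n$ with $|\ell|\le\|\cdot\|_g$ and $\ell(\chi_{\{k+1,\dots,l\}})=\delta(k,l)$. By the Hahn--Banach theorem there is a field $b$ with $|b|\le g$ and $\int_Qb\cdot Dv=\ell(\hat v)$ for all $v\in V_Q$. It is divergence free in $Q$, so $b=D^\perp\psi$, and clearly $\psi\in\mathcal S$. By Lemma~\ref{lem:stokes},
\begin{equation}\label{eq:extremal}
|D\psi|\le g,\qquad\hat\psi_l-\hat\psi_k=\delta(k,l).
\end{equation}

Now apply Kantorovich duality for $\delta$ to the signed measure with mass $c_k-c_{k+1}$ at $k$. An optimal plan, moving masses $t_\alpha$ from $k_\alpha$ to $l_\alpha$, gives a decomposition of $c$ with $I_\alpha=\{k_\alpha+1,\dots,l_\alpha\}$. Its cost is
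\[
\sum_\alpha t_\alpha\|\chi_{I_\alpha}\|_g=\omega(c,\theta)
\]
for some $\theta$ with $|\theta_k-\theta_l|\le\delta(k,l)$ for all $k,l$.

Rescaling the functions in \eqref{eq:extremal} and adding constants, we find $\psi^{kl}\in\mathcal S$ with $|D\psi^{kl}|\le g$ and with values $\theta_k,\theta_l$ near $P_k',P_l'$. Put $\psi^{kk}:=\theta_k$. Since $\mathcal S$ is a lattice, $\psi:=\max_k\min_l\psi^{kl}$ belongs to $\mathcal S$. It satisfies $\hat\psi=\theta$ and $|D\psi|\le g$. For every $v\in V_Q$ with $\hat v=c$ we conclude that
\[
\omega(c,\theta)=\int_Q[v,\psi]\le\int_Qg|Dv|.\qedhere
\]
\end{proof}

Since $V^{**}=V$, the same lemma holds for $V_Q^*$, with $g\in L^p(\rho\mm)$ vanishing near each $P_k$. We denote the corresponding seminorm by $\|\cdot\|_g^*$.

\begin{lem}[Filling a square]\label{lem:fill}
Let $U\in(V_Q)^N$ and $\Psi\in(V_Q^*)^N$. Let $\bar Y=(\bar U,\bar\Psi)$ be Lipschitz on $\partial Q$, with $\bar U=\hat U_k$ on $P_k$ and $\bar\Psi=\hat\Psi_k$ on $P_k'$. For every $\eps>0$, $\bar Y$ has a Lipschitz extension $\widetilde Y=(\widetilde U,\widetilde\Psi)$ to $Q$ with
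\[
\int_Q|D\widetilde U||D\widetilde\Psi|\le C\int_Q|DU||D\Psi|+\eps,\qquad\int_Q|D\widetilde Y|\le Cr\int_{\partial Q}|\bar Y'|+\eps.
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{Counting crossings.} Put $g:=\sum_j|D\psi_j|$ and decompose each $\hat u_i$ by Lemma~\ref{lem:chords}. Let $\alpha$ run over the terms of all these decompositions. Choose $v_\alpha\in V_Q$ almost optimal for $\|\chi_{I_\alpha}\|_g$, so that $g':=\sum_\alpha t_\alpha|Dv_\alpha|$ satisfies
\[
\int_Qgg'\le\sum_i\int_Qg|Du_i|+\eps.
\]
Next decompose each $\hat\psi_j$ with respect to $\|\cdot\|_{g'}^*$, into terms $s_\beta\chi_{J_\beta}$. If $\psi\in V_Q^*$ and $\hat\psi=\chi_{J_\beta}$, Lemma~\ref{lem:stokes} gives $\sum_\alpha t_\alpha|\omega(\chi_{I_\alpha},\chi_{J_\beta})|\le\int_Qg'|D\psi|$. Therefore
\begin{equation}\label{eq:cross}
\sum_{\alpha,\beta}t_\alpha s_\beta|\omega(\chi_{I_\alpha},\chi_{J_\beta})|\le\sum_\beta s_\beta\|\chi_{J_\beta}\|_{g'}^*\le\int_Qgg'\le C\int_Q|DU||D\Psi|+\eps.
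\end{equation}

\textbf{Step 2.} \emph{Construction in a small disc.} Use polar coordinates about the centre of $Q$. Choose angles $\vartheta_k$ and $\vartheta_k'$ in $(0,2\pi)$, interior to the sectors over $P_k$ and $P_k'$ respectively, so that all their positive differences are distinct.

To $I_\alpha=\{k+1,\dots,l\}$ associate the arc from $\vartheta_k'$ to $\vartheta_l'$. To $J_\beta=\{k,\dots,l-1\}$ associate the arc from $\vartheta_k$ to $\vartheta_l$. Then $|\omega(\chi_{I_\alpha},\chi_{J_\beta})|$ equals $1$ if the endpoints of the two arcs interlace, and $0$ otherwise. We may replace an interval by its complement if we change the sign of its coefficient. So we may assume that each arc has the form $[\vartheta^-,\vartheta^+]\subset(0,2\pi)$.

For small $s>0$ use the conformal coordinates $(\vartheta,\tau)$, where $\tau=\log(s/|x|)$. To each arc associate the half-strip
\[
[\vartheta^-,\vartheta^+]\times(-\infty,\vartheta^+-\vartheta^-].
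\]
If the arcs of $I_\alpha$ and $J_\beta$ interlace, the boundaries of their half-strips cross exactly once, orthogonally and away from the corners. Otherwise these boundaries are disjoint.

Let $w_\alpha$ and $w_\beta$ be the averages of the indicators of the half-strips over coordinate squares of a small side $h$. By conformal invariance,
\[
\int_{\{|x|<s\}}|Dw_\alpha||Dw_\beta|=|\omega(\chi_{I_\alpha},\chi_{J_\beta})|.
\]
On $\{|x|\le s\}$ define $\widetilde U$ and $\widetilde\Psi$ by substituting $w_\alpha,w_\beta$ for $\chi_{I_\alpha},\chi_{J_\beta}$ in the decompositions, keeping the additive constants. These maps are Lipschitz, since they are constant near the centre. The integral of $|D\widetilde U||D\widetilde\Psi|$ over the disc is at most the left hand side of \eqref{eq:cross}. On the circle $\{|x|=s\}$ we have $\widetilde U=\hat U_k$ in the sector over $P_k$, and $\widetilde\Psi=\hat\Psi_k$ in the sector over $P_k'$.

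\smallskip
\textbf{Step 3.} \emph{Extension to $Q$.} For $|x|\ge2s$ let $\widetilde Y$ be the $0$-homogeneous extension of $\bar Y$. For $s\le|x|\le2s$ interpolate linearly along rays. Outside the disc, one of $\widetilde U,\widetilde\Psi$ is constant in each sector, so $|D\widetilde U||D\widetilde\Psi|=0$ there.

The homogeneous part contributes at most $Cr\int_{\partial Q}|\bar Y'|$ to $\int_Q|D\widetilde Y|$. By scaling, the region $\{|x|\le2s\}$ contributes $O(s)$. It remains to take $s$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
By truncation we may assume that $Y:=(U,\Psi)$ is bounded. We choose a representative which is absolutely continuous on almost all coordinate lines.

\smallskip
\textbf{Step 1.} \emph{Choice of the grids.} For a grid of squares of side $r$, with $1/r\in\mathbb N$, put
\[
\Delta_r:=\sum_Q\Big(\int_Q|DY-(DY)_Q|+r\int_{\partial Q}|DY-(DY)_Q|\Big),
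\]
where $(DY)_Q$ is the mean on $Q$. The average of $\Delta_r$ over all translations of the grid tends to zero with $r$, as one sees by approximating $DY$ in $L^1$ with continuous functions. So we can choose the grids with $\Delta_r\to0$. We also require two properties which hold for almost every translation. First, $Y$ is absolutely continuous on each grid line, with derivative given by $DY$. Second, each grid line is a Lebesgue point of the $L^1$-valued map which sends a parallel line to the restriction of $(Y,DY)$ to it.

Fix $M$ with $\mm(\{|DY|=M\})=0$. Call $Q$ \emph{good} if the mean of $|DY|$ on $\partial Q$ is at most $M$, and \emph{bad} otherwise. Since $\Delta_r\to0$, the union of the good squares converges in measure to $\{|DY|<M\}$. A good square which shares an edge with a bad one is called a \emph{border} square. By continuity of translations in $L^1$, the total area of the border squares tends to zero.

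\smallskip
\textbf{Step 2.} \emph{Edges and good squares.} We define $\bar Y=(\bar U,\bar\Psi)$ on the edges. On an edge between two good squares, we interpolate affinely the values of $Y$ at the endpoints.

Every other edge is divided into equal segments, and $\bar Y=Y$ at their endpoints. On each segment, $\bar U$ changes affinely along the second fifth and $\bar\Psi$ changes affinely along the fourth fifth; otherwise they are locally constant. We use one segment if the edge belongs to a good square. On the remaining edges we use so many segments that
\begin{equation}\label{eq:err}
\sum_{Q\text{ bad}}e(Q)\to0,\qquad e(Q):=\int_{\partial Q}\big(|U-\bar U||D\Psi|+|\Psi-\bar\Psi||\bar U'|\big).
\end{equation}
This is possible because an edge of a border square contributes at most $CM^2r^2$. On each of the other edges, $\bar Y\to Y$ uniformly under refinement, while the integral of $|\bar Y'|$ is at most $C$ times that of $|DY|$.

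On a border square let $\widetilde Y$ be any $CM$-Lipschitz extension of $\bar Y$. On the other good squares let $\widetilde Y$ be the bilinear interpolation of the vertex values. There we have
\[
|D\widetilde Y|\le CM,\qquad|D\widetilde Y-(DY)_Q|\le\frac Cr\int_{\partial Q}|DY-(DY)_Q|.
\]
So on the union of all good squares, $D\widetilde Y$ is bounded by $CM$ and the integral of $|D\widetilde Y-DY|$ tends to zero.

\smallskip
\textbf{Step 3.} \emph{Bad squares.} Let $Q$ be bad. The supports of $\bar U'$ and $\bar\Psi'$ in $\partial Q$ are disjoint. So we can divide $\partial Q$ into arcs $P_k,P_k'$ with $\bar U$ constant near each $P_k$ and $\bar\Psi$ constant near each $P_k'$. Extend $\bar Y$ to a Lipschitz map on $\bbT^2$ which, near $\partial Q$, is $0$-homogeneous about the centre of $Q$.

Let $d(x)$ be the distance of $x$ from $\bbT^2\setminus Q$, let $\zeta_s:=\min\{1,(d/s-1)^+\}$, and put
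\[
U^s:=\bar U+\zeta_{2s}(U-\bar U),\qquad\Psi^s:=\bar\Psi+\zeta_s(\Psi-\bar\Psi).
\]
By Lemma~\ref{lem:lattice}, $U^s\in(V_Q)^N$ and $\Psi^s\in(V_Q^*)^N$. We have $U^s=\bar U$ where $d<2s$, and $\Psi^s=\Psi$ where $d>2s$. Hence, in $\{0<d<4s\}$,
\begin{multline*}
|DU^s||D\Psi^s|\le(|DU|+|D\bar U|)(|D\Psi|+|D\bar\Psi|)\\
+\frac Cs\big(|U-\bar U||D\Psi|+|\Psi-\bar\Psi||D\bar U|\big).
\end{multline*}
The first term is integrable and independent of $s$. For the second we use the Lebesgue point property of the grid lines and the boundedness of $Y$. We obtain
\[
\limsup_{s\downarrow0}\int_Q|DU^s||D\Psi^s|\le\int_Q|DU||D\Psi|+Ce(Q).
\]
Lemma~\ref{lem:fill}, applied to $U^s,\Psi^s$ with $s$ small, extends $\bar Y|_{\partial Q}$ to a Lipschitz map $\widetilde Y$ on $Q$ with
\begin{align*}
\int_Q|D\widetilde U||D\widetilde\Psi|&\le C\int_Q|DU||D\Psi|+Ce(Q)+r^3,\\
\int_Q|D\widetilde Y|&\le Cr\int_{\partial Q}|DY|+r^3.
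\end{align*}

\textbf{Step 4.} \emph{Conclusion.} The map $\widetilde Y$ is Lipschitz on $\bbT^2$. Summing over the squares and using \eqref{eq:err},
\begin{align*}
\limsup_{r\downarrow0}\int|D\widetilde Y-DY|&\le C\int_{\{|DY|>M\}}|DY|,\\
\limsup_{r\downarrow0}\int|D\widetilde U||D\widetilde\Psi|&\le\int|DU||D\Psi|+C\int_{\{|DY|>M\}}|DU||D\Psi|.
\end{align*}
Let $M\to\infty$, take a diagonal sequence and add constants to match the means. We obtain convergence in $W^{1,1}$, together with $\limsup_k\int|DU^k||D\Psi^k|\le\int|DU||D\Psi|$. The products are nonnegative and converge in measure, so they converge in $L^1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main2}]
The energy $E_V$ is admissible. Take finitely many solution pairs. Their Euler equations read $\int b_i\cdot Dv=\int f_iv$ for all $v\in V$.

The fields $a_i:=D(-\Delta)^{-1}f_i$ are bounded. Add constants to them so that $b_i-a_i$ has mean zero. Then $b_i-a_i=D^\perp\psi_i$, and the Euler equation says that $\psi_i\in V^*$.

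Apply Proposition~\ref{prop:planar} and put $b_i^k:=a_i+D^\perp\psi_i^k$. These fields are bounded, converge to $b_i$ in $L^1$ and satisfy $-\dv b_i^k=f_i$. The products $|DU^k||\bb^k|$ converge in measure and are uniformly integrable. So their integrals converge to $\int|DU||\bb|=E_V(U)$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Examples and Extensions}\label{sec:6}

\subsection{Cones meeting at a point}

We use a variant of the examples in \cite{CPSC,Zh98,CM}. Let $X=\bbT^n$, $n\ge2$. In a small ball centred at $0$, let $K_1,\dots,K_k$ be the cones over disjoint closed spherical caps. Put $\rho=|x|^{1-n}$ on the cones, $\rho=|x|^{p-1}$ on the rest of the ball, and $\rho=1$ elsewhere.

On $K_j$ we have $\rho\,\ud x=\ud r\,\ud\vartheta$. For $u\in W$, both $\partial_ru$ and $r^{-1}\nabla_\vartheta u$ are integrable for this measure. So $u(r,\cdot)$ converges in $L^1$ of the cap to a constant $t_j(u)$ as $r\downarrow0$. The map $t:W\to\R^k$ is continuous and commutes with positive parts. It is onto, since functions which near $0$ are $0$-homogeneous, smooth and constant on the cones have finite energy.

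If $u$ is bounded and $t(u)=0$, then $|u(r,\vartheta)|^p\le r^{p-1}\int_0^r|\partial_ru|^p$ on the cones. It follows that cutting $u$ off in $B(0,s)$ changes it by $o(1)$ in $W$, so $u\in H$. Hence $H=\{t_1=\dots=t_k\}$.

Thus the intermediate spaces are the spaces $t^{-1}(L)$, where $L$ is a subspace of $\R^k$ containing the constants. Such a space is a lattice exactly when $L$ consists of the vectors which are constant on the blocks of a partition $\pi$ of $\{1,\dots,k\}$. For instance, $\{t_1+t_2=2t_3\}$ is never attainable. If $n\ge3$, Theorem~\ref{thm:main1} shows that every partition is attainable. So is every energy
\[
E_W(u)+\sum_{i<j}c_{ij}|t_i(u)-t_j(u)|^p,\qquad c_{ij}\ge0.
\]

Now let $n=2$ and number the cones in cyclic order. The weight $\sigma$ has the same form for the exponent $q$, with the gaps in place of the cones. Let $t_j'(\psi)$ be the limit of $\psi\in W_\sigma$ in the gap following $K_j$. Then $\int[u,\psi]=-\omega(t(u),t'(\psi))$. Indeed, both sides vanish if $u\in H$ or $\psi\in H_\sigma$, and for the homogeneous functions above this is Stokes' theorem. So $V^*$ corresponds to the $\omega$-annihilator $L^*$ of $L$, which has dimension $k+1-|\pi|$. We claim that $L^*$ is a lattice if and only if $\pi$ is non-crossing.

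A non-crossing partition has a block of consecutive indices. The corresponding equation for $L^*$ identifies the values in the two gaps adjacent to this block. Deleting the block and repeating, we see that $L^*$ is defined by equalities between coordinates, so it is a lattice.

Conversely, suppose that $L^*$ corresponds to a partition $\pi'$. Going once around the origin defines a closed walk of $2k$ steps through all the $k+1$ blocks of $\pi$ and $\pi'$. Orthogonality says that each edge is traversed equally often in both directions, so there are at most $k$ edges. They therefore form a tree, and each is traversed exactly twice. If two blocks of $\pi$ crossed, an edge separating them would be traversed at least four times. This proves the claim.

By Theorem~\ref{thm:main2}, the attainable spaces on $\bbT^2$ are those of the non-crossing partitions. In particular, for $k=4$ the lattice $\{t_1=t_3,\ t_2=t_4\}$ is not attainable. So \eqref{eq:dim} cannot be weakened to $\mm(B(x,r))\le Cr^2$.

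\subsection{Dirichlet forms}

Let $p=2$. Applying \eqref{eq:contr} to the map $(a,a')\mapsto(a+a',a-a')/\sqrt2$ and to truncations shows that an admissible energy is a Dirichlet form on $L^2(\mm)$. Conversely, a symmetric Dirichlet form vanishing on constants is an increasing limit of forms $\iint|u(x)-u(y)|^2\,\ud J(x,y)$ built from its semigroup, so it satisfies \eqref{eq:contr}. It extends to $L^1$ by truncation. Under \eqref{eq:dim}, the attainable energies are therefore exactly the Dirichlet forms between $E_W$ and $E_H$.

\subsection{Energies defined by the weak gradient}

If $X$ is infinitesimally Hilbertian, we can take $|Du|=|\nabla u|_w$. By \cite[Theorem 3.6 and Remark 3.7]{APS}, $\Ch_\rho$ is then the Cheeger $p$-energy of $(X,\ud,\rho\mm)$. In general $|\nabla u|_w=\|Du\|_x$ for a measurable field of norms comparable to the Euclidean ones \cite{Che,HKST}.

The characterization \eqref{eq:res1} also holds for the energies $\int|\nabla u|_w^p\rho\,\ud\mm$. The domain of any $\Gamma$-limit is clearly a lattice. Conversely, let $\rho_k$ attain $V$ as in Theorem~\ref{thm:main1}. The lower bound for the new energies follows from Lemma~\ref{lem:compact} and convexity. Along a recovery sequence $\rho_k^{1/p}Du_k$ converges strongly in $L^p$, by uniform convexity, and this gives the upper bound.

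We have not treated Dirichlet boundary conditions. In dimension two we have determined the attainable spaces, but the description of the other attainable energies remains open.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. 29 (2013), 969--996.

\bibitem{APS} L. Ambrosio, A. Pinamonti, G. Speight, \emph{Weighted Sobolev spaces on metric measure spaces}, arXiv:1406.3000.

\bibitem{BB} M. Bellieud, G. Bouchitt\'e, \emph{Homogenization of elliptic problems in a fiber reinforced structure. Non local effects}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998).

\bibitem{BC} M. Briane, J. Casado-D\'iaz, \emph{Asymptotic behaviour of equicoercive diffusion energies in dimension two}, Calc. Var. Partial Differential Equations 29 (2007).

\bibitem{CS} M. Camar-Eddine, P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12 (2002).

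\bibitem{Che} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{CPSC} V. Chiad\`o Piat, F. Serra Cassano, \emph{Some remarks about the density of smooth functions in weighted Sobolev spaces}, J. Convex Anal. 1 (1994).

\bibitem{CM} A. Chiarini, P. Mathieu, \emph{Singular weighted Sobolev spaces and diffusion processes: an example (due to V.V. Zhikov)}, arXiv:1802.06592.

\bibitem{CIM} E. B. Curtis, D. Ingerman, J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998).

\bibitem{FHK} B. Franchi, P. Haj\l asz, P. Koskela, \emph{Definitions of Sobolev classes on metric spaces}, Ann. Inst. Fourier 49 (1999).

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v cek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

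\bibitem{KS} N. Kajino, R. Shimizu, \emph{Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, arXiv:2404.13668.

\bibitem{Mor} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965).

\bibitem{Mos} U. Mosco, \emph{Composite media and asymptotic Dirichlet forms}, J. Funct. Anal. 123 (1994).

\bibitem{Pas} S. E. Pastukhova, \emph{Degenerate equations of monotone type: Lavrent'ev phenomenon and attainability problems}, Sb. Math. 198 (2007), 1465--1494.

\bibitem{Pie} A. Pietsch, \emph{Absolut $p$-summierende Abbildungen in normierten R\"aumen}, Studia Math. 28 (1967).

\bibitem{Sha} N. Shanmugalingam, \emph{Newtonian spaces: an extension of Sobolev spaces to metric measure spaces}, Rev. Mat. Iberoam. 16 (2000).

\bibitem{Zh98} V. V. Zhikov, \emph{Weighted Sobolev spaces}, Mat. Sb. 189 (1998), no. 8, 27--58.

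\bibitem{Zh13} V. V. Zhikov, \emph{On the density of smooth functions in a weighted Sobolev space}, Dokl. Math. 88 (2013).

\bibitem{ZP} V. V. Zhikov, S. E. Pastukhova, \emph{Homogenization of degenerate elliptic equations}, Sibirsk. Mat. Zh. 49 (2008), no. 1, 101--124.

\end{thebibliography}

\end{document}
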